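\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{subproof}{\begin{proof}[Proof of the claim]%
  \renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Post}{\mathcal{P}}
\newcommand{\Orb}{O^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bz}{\mathbf{z}}
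\newcommand{\bw}{\mathbf{w}}

\title[Ma\~n\'e's theorem for all meromorphic functions]{Ma\~n\'e's theorem for all\\ transcendental meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\C\to\Ch$ be a transcendental entire or meromorphic function. We prove that a compact invariant subset of the Julia set is hyperbolic, provided that it avoids the critical points, the parabolic points and the limit sets of the recurrent singular values. No assumption is made on the singular set, on the postsingular set or on wandering domains. In particular, if $f$ has finitely many singular values, then every Cremer point and the boundary of every Siegel disk is accumulated by the orbit of a recurrent singular value. This answers a question of Rempe and van Strien.

The usual proofs of Ma\~n\'e's theorem bound the degree of pullbacks, and no such bound holds in this generality. We show instead that, along a backward orbit, the radius of univalence can become small only through a bounded number of sudden drops.
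\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Ch$ be a transcendental entire or meromorphic function. Much of the study of rigidity and of measurable dynamics rests on knowing where the iterates of $f$ expand. For rational functions, this is described by a theorem of Ma\~n\'e \cite{mane}. A compact invariant subset $K$ of the Julia set is \emph{hyperbolic}, meaning that $|(f^k)'|>1$ on $K$ for some $k$, unless it contains a critical or parabolic point, or meets the $\omega$-limit set of a recurrent critical point.

For transcendental functions, the theorem has been available only under additional hypotheses. Rempe and van Strien \cite{rvs} proved it when the finite part of the postsingular set $\Post(f)$ is bounded, and more generally under a condition that they call \emph{strong nonrecurrence}. This condition forbids one singular orbit to approach another singular value through an asymptotic tract, or through critical points of growing degree. At the end of \cite[Section 2]{rvs} they raise the question whether it can be dropped. As they point out, the problem already arises for the maps $bze^z+a$, when both singular values are nonrecurrent but the critical orbit accumulates on $a$.

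We show that Ma\~n\'e's theorem holds for every meromorphic function. Let us first state the result when the set $S(f)$ of singular values is finite. Following \cite[Definition 2.6]{rvs}, an isolated singular value $s$ is \emph{recurrent} if, for each disk $V$ around $s$, the orbit of $s$ meets a component of $f^{-1}(V)$ that is not mapped conformally onto $V$. This implies that $s\in\omega(s)$.

\begin{thm}[Finitely many singular values]\label{thm:finite}
Let $f$ be a transcendental meromorphic function with finitely many singular values.
\begin{enumerate}
\item Let $K\subset J(f)$ be compact, with $f(K)\subset K$. Suppose that $K$ contains no critical point and no parabolic periodic point, and that $K\cap\omega(s)=\emptyset$ for every recurrent singular value $s$. Then $K$ is hyperbolic.
\item Each Cremer cycle, the boundary of each Siegel disk, and each boundary component of a Herman ring is contained in $\omega(s)$ for some recurrent singular value $s$.
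\end{enumerate}
\end{thm}

When $S(f)$ is infinite, the returns to a neighborhood of $s$ may be made by different singular values close to $s$. Definition \ref{defn:chains} takes this into account. It attaches to each $s\in S(f)$ a compact invariant \emph{limit set} $\Lambda(s)$, which is nonempty exactly when $s$ is recurrent. We call
\[ \Rec(f):=\bigcup_{s\in S(f)}\Lambda(s) \]
the \emph{recurrent postsingular set}. For an isolated singular value the notion of recurrence is the one above, and $\Lambda(s)=\omega(s)$ if $s$ is recurrent. If $\Post(f)\cap\C$ is bounded, then $\Rec(f)$ is the union of the $\omega$-limit sets of the recurrent critical points.

\begin{thm}[Hyperbolic sets]\label{thm:hyperbolic}
Let $f$ be any transcendental meromorphic function, and let $K\subset J(f)$ be compact, with $f(K)\subset K$. If $K$ contains no critical point, no parabolic periodic point and no point of $\Rec(f)$, then $K$ is hyperbolic.
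\end{thm}

This is the ``compact set version'' of the theorem. Our ``point version'' applies to all backward orbits, bounded or not. Let $z_0\leftarrow z_1\leftarrow\cdots$ be a backward orbit. As in Lyubich and Minsky \cite{lyubichminsky}, we call it \emph{regular} if there is a disk $W_0\ni z_0$ whose pullbacks $W_n\ni z_n$ have the following property: $f:W_{n+1}\to W_n$ is proper for all $n$, and a conformal isomorphism for all large $n$.

\begin{thm}[Regular backward orbits]\label{thm:regular}
Let $f$ be any transcendental meromorphic function. Suppose that $z_0\in J(f)\setminus\Rec(f)$ is neither a parabolic periodic point nor a pre-pole. Then every backward orbit of $z_0$ is regular. Moreover, $W_0$ can be chosen so that the spherical diameter of $W_n$ tends to zero.
\end{thm}

\begin{remark}
The theorem is sharp in two respects. If $s$ is an isolated recurrent singular value, then the points having an irregular backward orbit are dense in $\omega(s)$ (Proposition \ref{prop:converse}). For infinite singular sets, the statement becomes false if one excludes only the limit sets of those singular values that return to themselves individually (Example \ref{ex:arnold}). We do not know whether the same is true of Theorem \ref{thm:hyperbolic}.
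\end{remark}

\begin{cor}[Nonexpanding dynamics forces recurrence]\label{cor:neutral}
Let $f$ be any transcendental meromorphic function. Each of the following sets is contained in $\Lambda(s)$ for a single recurrent singular value $s$:
\begin{enumerate}
\item the boundary of a Siegel disk, or a boundary component of a Herman ring;
\item the support of an ergodic invariant probability measure on $J(f)$ whose Lyapunov exponent is finite and nonpositive, unless the measure is carried by a parabolic cycle;
\item a Cremer cycle.
\end{enumerate}
\end{cor}

Our last main result concerns the radial Julia set $J_r(f)$; see Section \ref{sec:radial}.

\begin{thm}[Bounded orbits]\label{thm:bounded}
Let $f$ be any transcendental meromorphic function. With at most countably many exceptions, every $z\in J(f)$ with bounded orbit satisfies $z\in J_r(f)$ or $\omega(z)\subset\Rec(f)$. For Lebesgue almost every such $z$, the second alternative holds.
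\end{thm}

For entire functions with bounded singular set we also prove uniform expansion on closed invariant sets that need not be compact (Theorem \ref{thm:closed}).

Theorem \ref{thm:hyperbolic} contains the transcendental case of \cite[Theorem 1.2]{rvs}, which in turn extends a result of Graczyk, Kotus and \'Swi\k{a}tek \cite{gks}. The results of \cite{rvs} also restrict the wandering domains of $f$. When $\Post(f)\cap\C$ is bounded, that restriction is now known to be vacuous, as wandering domains contain no bounded orbits \cite{ye,dpu,prw}. We do not use this fact, and our functions may have wandering domains of any kind.

Okuyama \cite{okuyama} treated entire functions with finitely many critical points and asymptotic values. He excludes the limit set of every asymptotic value, whether it is recurrent or not. Elliptic functions were considered by Kotus and Urba\'nski \cite{kotusurbanski}, and unbounded invariant sets of nonrecurrent exponential maps by Benini \cite{benini}. The work on semihyperbolicity \cite{bergweilermorosawa,kisaka} concerns the case where all pullbacks have bounded degree. Benini and Fagella \cite{beninifagella} associate singular orbits to nonrepelling cycles of certain entire functions whose periodic rays land; their results concern accumulation rather than recurrence.

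From Ma\~n\'e's proof, and from its account by Shishikura and Tan Lei \cite{shishikuratan}, we keep two ideas. One is that a small pullback can meet a nonrecurrent singular value only once. The other is to use induction on time while moving the center of the disk. Following a disk only for as long as it pulls back univalently is reminiscent of Przytycki's shrinking neighborhoods \cite{przytycki}. The new ingredient is Theorem \ref{thm:jumps}, which takes the place of the bound on the degree.

\subsection*{Structure of the article}
Section \ref{sec:recurrence} defines recurrence for arbitrary singular sets, and Section \ref{sec:pullbacks} estimates the size of univalent pullbacks. The main argument is in Section \ref{sec:mane}, where we also prove Theorem \ref{thm:regular}. Section \ref{sec:radial} deals with radial Julia sets and unbounded invariant sets. The remaining proofs are completed in Section \ref{sec:proofs}.

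\subsection*{Basic notation}
Throughout, $f:\C\to\Ch$ is transcendental and meromorphic, possibly entire. We regard the Julia set $J(f)$ as a subset of $\C$, and write $F(f)$ for the Fatou set. The set $S(f)$ is the closure in $\Ch$ of the critical and asymptotic values, and $\Post(f)$ is the closure of the union of their orbits. The forward orbit $\Orb(z)$ includes $z$, and stops if it reaches $\infty$. A point of $\C$ whose orbit reaches $\infty$ is a \emph{pre-pole}. A set $A\subset\Ch$ is \emph{forward invariant} if $f(A\cap\C)\subset A$. Limit sets and boundaries are taken in $\Ch$.

All disks are round and open. The Euclidean disk of radius $r$ around $z$ is $\D_r(z)$, and $\D_r:=\D_r(0)$, $\D:=\D_1$. Spherical diameter is denoted $\diam^\#$. By $\psi^\#$ we mean the norm of the derivative of $\psi$ from the Euclidean to the spherical metric.

A \emph{backward orbit} is a finite or infinite sequence in $\C$ with $f(z_{j+1})=z_j$. The $j$-th \emph{pullback} of a domain $W\ni z_0$ along it is the component of $f^{-j}(W)$ containing $z_j$. It is \emph{univalent} if $f^j$ maps it conformally onto $W$. We use the density of repelling periodic points in $J(f)$ and the classification of periodic Fatou components; see \cite[Theorems 4 and 6]{bergweiler}.

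\section{Recurrent singular values}\label{sec:recurrence}

Let $V\subset\Ch$ be a disk and let $U$ be a component of $f^{-1}(V)$. We say that $v\in V$ is a \emph{singular value of $U$} if $v$ is the image of a critical point in $U$, or the limit of $f$ along a curve in $U$ that tends to $\infty$. If $U$ has a singular value, it is called \emph{singular}.

These values are the only obstructions to continuing a branch of $f^{-1}$ in $U$ along a path in $V$. So the monodromy theorem gives the following fact.
\begin{itemize}
\item[($*$)] If $X\subset V$ is a simply connected domain containing no singular value of $U$, then each component of $f^{-1}(X)$ in $U$ is mapped conformally onto $X$.
\end{itemize}
In particular, $U$ is singular if and only if $f:U\to V$ is not a conformal isomorphism.

\begin{defn}[Return chains and recurrence]\label{defn:chains}
A \emph{return chain} of length $\ell$ over the disk $V$ is a sequence $(U_1,v_1),\dots,(U_\ell,v_\ell)$, repetitions allowed, such that
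\begin{itemize}
\item $U_i$ is a component of $f^{-1}(V)$ and $v_i$ is a singular value of $U_i$;
\item $\Orb(v_i)$ meets $U_{i+1}$ for $i<\ell$.
\end{itemize}
The chain \emph{reaches} a set $B$ if $\Orb(v_\ell)$ meets $B$.

For $s\in\Ch$, let $\Lambda(s)$ be the set of $x\in\Ch$ with the following property: for all disks $V\ni s$ and $B\ni x$, there are arbitrarily long return chains over $V$ that reach $B$. We call $s$ \emph{recurrent} if $\Lambda(s)\neq\emptyset$, and let $\Rec(f)$ be the union of all $\Lambda(s)$.
\end{defn}

Clearly every recurrent point belongs to $S(f)$. Also, a chain over a disk gives rise to a chain over any larger disk, so only small disks matter.

\begin{lem}[The recurrent postsingular set]\label{lem:rec}\mbox{}
\begin{enumerate}
\item The sets $\Lambda(s)$ and $\Rec(f)$ are compact and forward invariant.
\item An isolated point $s$ of $S(f)$ is recurrent if and only if, for every disk $V\ni s$, the orbit of $s$ meets a singular component of $f^{-1}(V)$. In this case $s\in\omega(s)=\Lambda(s)$.
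\item If $c$ is a critical point with $c\in\omega(c)$, then $\omega(c)\subset\Rec(f)$. If $\Post(f)\cap\C$ is bounded, then $\Rec(f)$ is the union of these sets $\omega(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By definition, $\{(s,x):x\in\Lambda(s)\}$ is closed in $\Ch\times\Ch$. Invariance follows from the continuity of $f$.

(b) Suppose that $V\cap S(f)=\{s\}$. If there is a chain of length two over $V$, then $\Orb(s)$ meets a singular component $U$. Conversely, in that case the pair $(U,s)$ can be repeated indefinitely. This proves the equivalence, and shows that $\Lambda(s)=\overline{\Orb(s)}$ when $s$ is recurrent. As $s$ then returns to each of its neighborhoods, this set equals $\omega(s)$.

(c) For the first statement, repeat the pair $(U,f(c))$, where $U$ is the component containing $c$. Now suppose that $P:=\Post(f)\cap\C$ is bounded. Then $\infty$ is not recurrent, by (b). Let $s\in\C$ be recurrent and let $V\ni s$ be small. The components of $f^{-1}(V)$ that meet the compact set $P$ are small neighborhoods of the finitely many points of $f^{-1}(s)\cap P$. They have no singular value other than $s$.

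In a chain of length $\ell\geq3$ over $V$, the components $U_2,\dots,U_\ell$ meet $P$. Hence $v_2=\dots=v_\ell=s$, and $\Orb(s)$ meets $U_3$, which is a small neighborhood of a critical point in $f^{-1}(s)\cap P$. Letting $V$ shrink, we find a critical point $c$ with $f(c)=s$ and $c\in\omega(c)$, and we see that $\Lambda(s)\subset\overline{\Orb(s)}=\omega(c)$.
\end{proof}

\begin{defn}[Admissible points]
A point $x\in J(f)$ is \emph{admissible} if it does not belong to $\Rec(f)$, and is neither a parabolic periodic point nor a pre-pole.
\end{defn}

Preimages of admissible points are admissible. Nonrecurrence enters the main argument through the next lemma.

\begin{lem}[Small sets are rarely obstructed]\label{lem:count}
For $x\in\C\setminus\Rec(f)$ there are $\eps_0\in(0,1)$, $\rho_0>0$ and $N_0\geq1$ with the following property. Let $Y_0,\dots,Y_n\subset\C$ be nonempty connected sets with $Y_0\subset\D_{\rho_0}(x)$ and $f(Y_{j+1})\subset Y_j$. Call $j<n$ \emph{obstructed} if $\diam^\# Y_j\leq\eps_0$ and one of the following holds:
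\begin{itemize}
\item $Y_{j+1}$ contains a critical point;
\item for some simply connected domain $X\subset Y_j$, there is a component of $f^{-1}(X)$ that meets $Y_{j+1}$ and is not mapped conformally onto $X$.
\end{itemize}
Then at most $N_0$ indices are obstructed.
\end{lem}
\begin{proof}
For each $s\in\Ch$ we have $x\notin\Lambda(s)$. By compactness, there are disks $V_1,\dots,V_p$ covering $\Ch$, and numbers $\ell$ and $\rho_0$, such that no return chain of length greater than $\ell$ over any $V_i$ reaches $\D_{\rho_0}(x)$. Choose $\eps_0$ so that every set of spherical diameter at most $\eps_0$ is contained in some $V_i$.

Fix $i$, and consider the obstructed indices $j$ with $Y_j\subset V_i$. For each of them, let $U_j$ be the component of $f^{-1}(V_i)$ containing $Y_{j+1}$. By ($*$), the set $Y_j$ contains a singular value $v_j$ of $U_j$. If $j'>j$ are two such indices, then
\[ f^{j'-j-1}(v_{j'})\in Y_{j+1}\subset U_j,\qquad\text{and}\qquad f^j(v_j)\in Y_0. \]
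So the pairs $(U_j,v_j)$, listed in order of decreasing $j$, form a return chain over $V_i$ that reaches $\D_{\rho_0}(x)$. There are therefore at most $\ell$ of them, and we can take $N_0:=p\ell$.
\end{proof}

\section{Univalent pullbacks}\label{sec:pullbacks}

We begin with two standard observations.

\begin{lem}[Limit functions]\label{lem:limits}
If infinitely many iterates of $f$ are defined and uniformly bounded on a domain $D$, then $D\subset F(f)$. If a sequence of iterates converges uniformly on $D$ to an admissible point, then $D$ is contained in a wandering domain.
\end{lem}
\begin{proof}
In the first case, $D$ contains no repelling periodic point, by Cauchy's estimate. In the second case, the exponents tend to infinity since no iterate is constant, so again $D\subset F(f)$. A limit point of an orbit in an eventually periodic Fatou component belongs to $F(f)$ or to a parabolic cycle, or (for Baker domains) is a pre-pole or $\infty$. Hence it is not admissible.
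\end{proof}

\begin{lem}[Univalent pullbacks shrink]\label{lem:shrink}
Let $D$ be a bounded disk that meets $J(f)$, and let $\phi_k:D\to\C$ be branches of $f^{-n_k}$, where $n_k\to\infty$. Then $\phi_k^\#\to0$ locally uniformly.
\end{lem}
\begin{proof}
Each point of $D$ has a neighborhood that misses some finite forward invariant subset of $\C$ with at least two points. On this neighborhood all $\phi_k$ omit that set and $\infty$, so the family is normal. A nonconstant limit function $\phi$ would be univalent, with values in $\C$. For $y\in D\cap J(f)$, a fixed neighborhood of $\phi(y)\in J(f)$ would then be mapped into $D$ by infinitely many iterates. This contradicts Lemma \ref{lem:limits}.
\end{proof}

A univalent pullback of a very small disk near an admissible point can be large only if it lies in a wandering domain. We need a bound on the number of wandering domains involved. It is important that this bound grows slowly with the distortion that we allow.

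\begin{lem}[Large pullbacks]\label{lem:large}
Let $x$ be admissible. For $\rho>0$, let $\mathcal F_\rho$ be the family of univalent maps $\psi:\D\to\C$ such that $f^n(\psi(\D))\subset\D_\rho(x)$ for some $n\geq0$. There is $C>0$ with the following property.

For all $\eps\in(0,1)$ and $\tau\in(0,1/2)$, there are $\rho>0$ and a union $G$ of at most $C\eps^{-2}\log^2(1/\tau)$ wandering domains such that
\[ \psi,\tilde\psi\in\mathcal F_\rho,\quad \psi(0)\in\tilde\psi\bigl(\overline{\D_{1-\tau}}\bigr),\quad \tilde\psi(0)\notin G
\quad\Longrightarrow\quad \diam^\#\psi(\D_{1-\tau})\leq\eps. \]
\end{lem}
\begin{proof}
Fix a finite forward invariant set $E\subset\C\setminus\{x\}$ with at least two points. For small $\rho$ the maps in $\mathcal F_\rho$ omit $E\cup\{\infty\}$, and so form a normal family.

Suppose that $\psi:\D_t(\xi)\to\C\setminus E$ is univalent. By Koebe's theorem, its image contains the Euclidean disk of radius $t|\psi'(\xi)|/4$ around $\psi(\xi)$. That disk misses $E$, so the spherical density on it is at least a fixed multiple of the density at its center. Hence the image contains a spherical disk of radius $\kappa t\,\psi^\#(\xi)$, where $\kappa\in(0,1)$ depends only on $E$.

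Let $G$ be the union of the wandering domains that contain a spherical disk of radius $\kappa\eps/(2\log(1/\tau))$. Since the sphere has finite area, their number satisfies the stated bound.

Suppose that no $\rho$ works. Then there are $\psi_k,\tilde\psi_k\in\mathcal F_{1/k}$ violating the implication, and we may assume that they converge to maps $\psi$ and $\tilde\psi$. As $\diam^\#\psi(\overline{\D_{1-\tau}})\geq\eps$, the map $\psi$ is univalent and omits $E\cup\{\infty\}$. Each compact subset of $\psi(\D)$ lies in $\psi_k(\D)$ for large $k$. By Lemma \ref{lem:limits}, $\psi(\D)$ is therefore contained in a wandering domain $H$.

Some radius of $\overline{\D_{1-\tau}}$ has an image of spherical length at least $\eps/2$. Since $\int_0^{1-\tau}dt/(1-t)=\log(1/\tau)$, this radius contains a point $\xi$ with
\[ (1-|\xi|)\,\psi^\#(\xi)\geq\frac{\eps}{2\log(1/\tau)}. \]
Thus $H\subset G$. Now $\psi(0)\in\tilde\psi(\D)$. Either $\tilde\psi$ is constant, or by the same argument its image lies in a wandering domain, which must be $H$. In both cases $\tilde\psi(0)\in H$. So $\tilde\psi_k(0)\in G$ for large $k$, a contradiction.
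\end{proof}

\section{Ma\~n\'e's theorem}\label{sec:mane}

In the rational case, one proves by a simultaneous induction that pullbacks are small and have bounded degree. Both statements fail for transcendental functions. After one passage through an asymptotic tract, a pullback has infinite degree. Its further pullbacks are unbounded, and there is no evident reason why they should not meet a nonrecurrent singular value many times.

We therefore never pull back through a singularity. Instead we follow the radius of the largest disk on which an inverse branch exists. By Lemma \ref{lem:count}, this radius has only boundedly many sudden drops. The real danger is that it decays gradually, as it does at a Cremer point. We will see that a gradual decay, viewed from a suitable point near the boundary of the disk, yields another gradual decay that takes less time. This cannot go on forever.

\subsection*{The radius of univalence}
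Fix a disk $B=\D_\rho(x)$, and let $\bz=(z_0,\dots,z_n)$ be a backward orbit with $z_0\in B$. We denote by $r_j(\bz)$ the largest $r$ such that $\D_r(z_0)\subset B$ and there is a holomorphic branch
\[ \phi_j^{\bz}:\D_r(z_0)\to\C \]
of $f^{-j}$ with $\phi_j^\bz(z_0)=z_j$. If there is no such branch, we set $r_j(\bz):=0$. Thus $r_0(\bz)$ is the distance from $z_0$ to $\partial B$, and $r_j(\bz)$ is nonincreasing in $j$. It is positive unless one of $z_1,\dots,z_j$ is critical.

Each $w\in\D_{r_j(\bz)}(z_0)$ determines a backward orbit $\bw=(w_0,\dots,w_j)$, where $w_i:=\phi_i^\bz(w)$. Clearly
\begin{equation}\label{eqn:lipschitz}
 r_i(\bw)\geq r_i(\bz)-|w-z_0|\qquad(i\leq j).
\end{equation}
This is an equality in at least one direction, in the following sense. If $r:=r_j(\bz)>0$ and $0<\tau<1$, then
\begin{equation}\label{eqn:edge}
 \text{there is $w$ with}\quad |w-z_0|=(1-\tau)r\quad\text{and}\quad r_j(\bw)\leq\tau r.
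\end{equation}
Indeed, otherwise the disks $\D_{r_j(\bw)}(w)\subset B$ would cover the circle $\partial\D_r(z_0)$. If two of them intersect, their intersection is convex and meets the segment between their centers, where both branches agree with $\phi_j^\bz$. So $\phi_j^\bz$ would extend to a larger disk in $B$.

Given $\eta>0$, we say that $j$ is an \emph{$\eta$-jump} of $\bz$ if
\[ r_{j+1}(\bz)<e^{-\eta}\,r_j(\bz). \]

\begin{thm}[The radius decreases only by jumps]\label{thm:jumps}
Let $x$ be admissible. There are $N\geq1$ and $\rho_1>0$ such that the following holds, with $\eta:=1/(2N+2)$. Let $\rho\leq\rho_1$, and let $\bz=(z_0,\dots,z_n)$ be a backward orbit with $z_0\in B=\D_\rho(x)$ and $r_n(\bz)>0$. Then
\begin{enumerate}
\item $\bz$ has at most $N$ $\eta$-jumps;
\item if $0\leq a<b\leq n$ and $\bz$ has no $\eta$-jump in $[a,b)$, then $r_b(\bz)>r_a(\bz)/e$.
\end{enumerate}
\end{thm}
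\begin{proof}
Let $\eps_0$, $\rho_0$ and $N_0$ be as in Lemma \ref{lem:count}, and let $C$ be as in Lemma \ref{lem:large}. Choose $N$ so large that
\begin{equation}\label{eqn:N}
 N\geq N_0+9C\eps_0^{-2}\log^2(20N+20),
\end{equation}
and set $\tau:=\eta/10=1/(20N+20)$. Apply Lemma \ref{lem:large} with this $\tau$ and $\eps=\eps_0/3$, to obtain a radius $\rho_1\leq\rho_0$ and a set $G$. From now on, a jump is an $\eta$-jump. We define
\[ X_j(\bz):=\phi_j^\bz\bigl(\D_{(1-\tau)r_j(\bz)}(z_0)\bigr). \]
This is a simply connected domain. As $1-\tau>e^{-\eta}$, we have the following.
\begin{itemize}
\item[($**$)] If $j$ is a jump of $\bz$, then the component of $f^{-1}(X_j(\bz))$ containing $z_{j+1}$ is not mapped conformally onto $X_j(\bz)$.
\end{itemize}

Let us say that $j<n$ is \emph{marked} for $\bz$ if there is a point $w$ with $|w-z_0|\leq(1-\tau)r_{j+1}(\bz)$ such that $j$ is a jump of $\bw$. Every jump of $\bz$ is marked, so (a) follows from the next statement.

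\begin{claim}
At most $N$ indices are marked for $\bz$.
\end{claim}
\begin{subproof}
Set
\[ Y_j:=\bigcup_{|w-z_0|\leq(1-\tau)r_j(\bz)}X_j(\bw). \]
Each $X_j(\bw)$ in this union meets $X_j(\bz)$, so $Y_j$ is connected. All radii are nonincreasing in $j$, so $f(Y_{j+1})\subset Y_j$. Also $Y_0\subset B$.

Suppose that $z_j\notin G$. We apply Lemma \ref{lem:large} to
\[ \psi(\zeta)=\phi_j^\bw(w+r_j(\bw)\zeta)\quad\text{and}\quad\tilde\psi(\zeta)=\phi_j^\bz(z_0+r_j(\bz)\zeta). \]
It shows that each $X_j(\bw)$, including $X_j(\bz)$, has spherical diameter at most $\eps_0/3$. Hence $\diam^\# Y_j\leq\eps_0$. If in addition $j$ is marked, then ($**$), applied to $\bw$, shows that $j$ is obstructed in the sense of Lemma \ref{lem:count}. So there are at most $N_0$ marked indices with $z_j\notin G$.

An orbit visits a wandering domain at most once. Hence $z_j\in G$ for at most $9C\eps_0^{-2}\log^2(1/\tau)$ indices $j$, and the claim follows from \eqref{eqn:N}.
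\end{subproof}

Suppose now that (b) is false. Among all counterexamples $(\bz,a,b)$ for the disk $B$, choose one for which $b-a$ is minimal. The numbers
\[ \log\frac{r_j(\bz)}{r_{j+1}(\bz)},\qquad a\leq j<b, \]
lie in $[0,\eta]$, and their sum is at least $1$. The marked indices contribute at most $N\eta<1/2$ to this sum. The unmarked indices form at most $N+1$ intervals. So one of these, say $[a',b')$, contributes at least $1/(2N+2)=\eta$. Writing $r:=r_{b'}(\bz)$, we thus have
\[ r_{a'}(\bz)\geq(1+\eta)\,r. \]

By \eqref{eqn:edge}, there is $w$ with $|w-z_0|=(1-\tau)r$ and $r_{b'}(\bw)\leq\tau r$. On the other hand, \eqref{eqn:lipschitz} gives $r_{b'}(\bw)>0$ and
\[ r_{a'}(\bw)\geq(1+\eta)r-(1-\tau)r>\eta r=10\tau r. \]
For $j\in[a',b')$ we have $|w-z_0|\leq(1-\tau)r_{j+1}(\bz)$. As these indices are unmarked, none of them is a jump of $\bw$. In particular,
\[ r_{b'-1}(\bw)\leq e^{\eta}\,r_{b'}(\bw)<\frac{e^\eta}{10}\,r_{a'}(\bw)<\frac{r_{a'}(\bw)}{e}. \]
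So $b'-1>a'$, and $(\bw,a',b'-1)$ is a counterexample to (b). Since $b'-1-a'<b-a$, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $(z_n)_{n\geq0}$ be a backward orbit of the admissible point $z_0$. Lemma \ref{lem:count}, applied to the sets $Y_j=\{z_j\}$, shows that only finitely many $z_n$ are critical. Choose $m$ such that $z_n$ is not critical for $n>m$.

The point $z_m$ is admissible. We apply Theorem \ref{thm:jumps}, with $x=z_m$, to the finite initial parts of $(z_{m+n})_{n\geq0}$. There are at most $N$ jumps altogether, and after the last one the radius decreases by a factor of at most $e$. So some disk $\D_{r}(z_m)$ pulls back univalently along this entire backward orbit. By Lemma \ref{lem:shrink}, the spherical diameters of the pullbacks of $\D_{r/2}(z_m)$ tend to zero. It remains to choose $W_0$ so small that its first $m$ pullbacks are mapped properly, and $W_m\subset\D_{r/2}(z_m)$.
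\end{proof}

\subsection*{Bounded backward orbits}
Theorem \ref{thm:jumps} also gives estimates that are uniform in the backward orbit.

\begin{cor}[Pullbacks up to the first jump]\label{cor:firstjump}
Let $x$ be admissible and $\beta>0$. The following holds for all sufficiently small $\rho$. Let $z_0,\dots,z_n$ be a backward orbit in $J(f)$ with $z_0\in\D_{\rho/10}(x)$, and let $W_j$ be the pullbacks of this disk along it. Then one of the following is true.
\begin{enumerate}
\item $W_n$ is a univalent pullback, and $\diam^\# W_n\leq\beta$.
\item For some $j<n$, the pullback $W_j$ is univalent and lies in a simply connected domain $X\subset\C$ with $\diam^\# X\leq\beta$ and $f^j(X)\subset\D_\rho(x)$. Moreover, the component of $f^{-1}(X)$ containing $z_{j+1}$ is not mapped conformally onto $X$.
\end{enumerate}
\end{cor}
\begin{proof}
We use the notation from the proof of Theorem \ref{thm:jumps}, where $\tau\leq1/40$. Let $j$ be the first jump of $\bz$, or $j=n$ if there is none. Part (b) of that theorem, applied to $(z_0,\dots,z_j)$, gives
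\[ (1-\tau)\,r_j(\bz)\geq\frac{39}{40}\cdot\frac{9\rho}{10e}>\frac{\rho}{5}. \]
So $W_j$ is a univalent pullback and is contained in $X:=X_j(\bz)$. The point $z_j$ is not in a wandering domain. Hence Lemma \ref{lem:large}, with $\psi=\tilde\psi$, shows that $\diam^\# X\leq\beta$ if $\rho$ is small enough, independently of $\bz$. If $j<n$, the last statement is ($**$).
\end{proof}

Fix a compact set $Q\subset J(f)$. For an admissible point $x$, consider the finite set
\[ C(x):=\bigl\{c\in Q: c\text{ is critical and }x\in\overline{\Orb(f(c))}\bigr\}. \]
We note that
\begin{equation}\label{eqn:order}
 \text{every $c\in C(x)$ is admissible, and }C(c)\subsetneq C(x).
\end{equation}
Indeed, $c\notin\Rec(f)$, since $\Rec(f)$ is closed and forward invariant. If $c$ were a pre-pole, so would be $x$; and a critical point is not a parabolic periodic point. The inclusion holds because orbit closures are forward invariant. It is strict since $c\notin C(c)$, by Lemma \ref{lem:rec}(c).

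\begin{thm}[Bounded degree along bounded orbits]\label{thm:degree}
Let $x$ be admissible, let $Q\subset J(f)$ be compact and let $\eps>0$. There are $\delta>0$ and $\Delta\geq1$ with the following property. For every backward orbit $z_0,\dots,z_n$ in $Q$ with $z_0\in\D_\delta(x)$, the pullback $W_n$ of $\D_\delta(x)$ is simply connected, $\diam^\# W_n\leq\eps$, and $f^n:W_n\to\D_\delta(x)$ is proper of degree at most $\Delta$.

If $C(x)=\emptyset$, then we can take $\Delta=1$.
\end{thm}
\begin{proof}
We use induction on $\#C(x)$. By \eqref{eqn:order}, the statement holds for each $c\in C(x)$, with constants $\delta_c$ and $\Delta_c$. Each critical point $c\in Q$ has a small Jordan neighborhood $U_c$ that is mapped properly onto a disk, with no other critical point. We arrange that $U_c\subset\D_{\delta_c}(c)$ if $c\in C(x)$.

By compactness of $Q$, there is $\beta\leq\eps$ with the following property. Let $z\in Q$, and let $X\ni f(z)$ be a simply connected domain with $\diam^\# X\leq\beta$. Then the component of $f^{-1}(X)$ containing $z$ is either mapped conformally onto $X$, or contains a critical point $c\in Q$ and lies in $U_c$.

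Choose $\rho$ as in Corollary \ref{cor:firstjump}. We also require that $\Orb(f(c))$ misses $\D_\rho(x)$ for all critical points $c\in Q\setminus C(x)$. Set $\delta:=\rho/10$. In case (a) of the corollary there is nothing more to prove.

In case (b), there is a critical point $c\in Q$ with $f(c)\in X$ and $W_{j+1}\subset U_c$. Since $f^j(X)\subset\D_\rho(x)$, we have $c\in C(x)$. In particular, this case does not occur if $C(x)=\emptyset$. The domain $W_{j+1}$ is simply connected, and $f^{j+1}$ maps it properly onto $\D_\delta(x)$, with degree at most $\deg_c f$.

Now $W_n$ is contained in the pullback of $\D_{\delta_c}(c)$ along $z_{j+1},\dots,z_n$, to which the induction hypothesis applies. A proper map between simply connected plane domains pulls back simply connected domains to simply connected domains. So the conclusion holds with $\Delta:=\max_{c\in C(x)}\Delta_c\deg_c f$.
\end{proof}

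\subsection*{Irregular backward orbits}
We now justify the remark following Theorem \ref{thm:regular}.

\begin{prop}[Recurrence causes irregularity]\label{prop:converse}
Let $s$ be an isolated recurrent singular value. Then the points of $\omega(s)$ that have an irregular backward orbit are dense in $\omega(s)$.
\end{prop}
\begin{proof}
Let $B$ be a bounded disk that meets $\omega(s)$. Choose $m_1$ and a small disk $V_1\ni s$ with $f^{m_1}(\overline{V_1})\subset B$. Given $m_k$ and $V_k$, Lemma \ref{lem:rec}(b) provides a singular component $U_k$ of $f^{-1}(V_k)$ and $n\geq0$ with $f^n(s)\in U_k$. Set $m_{k+1}:=m_k+n+1$, and choose a disk $V_{k+1}\ni s$ so small that
\[ f^n(\overline{V_{k+1}})\subset U_k\quad\text{and}\quad\diam^\# f^{m_{k+1}}(V_{k+1})<1/k. \]

By compactness, there is a backward orbit with $z_{m_k}\in\overline{V_k}$ for all $k$. Then $z_{m_k+1}\in U_k$, and $z_0=\lim f^{m_k}(s)$ belongs to $B\cap\omega(s)$. Let $W_0$ be any disk around $z_0$. For large $k$, its pullbacks satisfy $V_k\subset W_{m_k}$ and $U_k\subset W_{m_k+1}$. Hence $f:W_{m_k+1}\to W_{m_k}$ is not a conformal isomorphism.
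\end{proof}

\begin{example}[Recurrence at infinity]\label{ex:arnold}
Let
\[ f(z)=z+\theta-\frac{1}{2\pi}\sin2\pi z, \]
where $\theta\in\R$ is chosen so that the translation number of $f|_\R$ is positive and irrational. The finite singular values of $f$ are the critical values $k+\theta$, for $k\in\Z$. All of them tend to $+\infty$ under iteration, so none returns to itself.

By a theorem of Yoccoz \cite{yoccoz}, the induced map of $\R/\Z$ is conjugate to an irrational rotation. As it has a critical point, this circle lies in the Julia set of the induced map of $\C/\Z$, and so $\R\subset J(f)$ by \cite{bergweilerlift}. The real pullbacks of any interval contain a critical point infinitely often. Hence every real backward orbit is irregular. Here $\infty$ is the only recurrent singular value, and $\R\subset\Lambda(\infty)$.
\end{example}

\section{Radial Julia sets}\label{sec:radial}

The \emph{radial Julia set} $J_r(f)$ consists of those $z\in J(f)$ for which there is $\delta>0$ with the following property: for infinitely many $n$, the spherical disk of radius $\delta$ around $f^n(z)$ pulls back univalently to $z$. We use two known facts.
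\begin{itemize}
\item[(R1)] If $K\subset J_r(f)$ is compact and $f(K)\subset K$, then $K$ is hyperbolic \cite[Lemma 3.4]{rvs}.
\item[(R2)] If $J_r(f)$ has positive area, then almost every orbit is dense in the plane. This is due to Bock; see \cite[Theorem 3.3]{rvs}.
\end{itemize}
The choice of the point $x$ in the next proof follows an idea of Urba\'nski \cite{urbanski} for nonrecurrent rational functions.

\begin{prop}[Bounded orbits are radial]\label{prop:radial}
Suppose that the orbit of $z\in J(f)$ is bounded and contains no critical point. If $\omega(z)$ contains an admissible point, then $z\in J_r(f)$.
\end{prop}
\begin{proof}
Let $Q:=\overline{\Orb(z)}$. All critical points in $Q$ belong to $\omega(z)$. Choose an admissible point $x\in\omega(z)$ for which $\#C(x)$ is minimal. By \eqref{eqn:order}, we have $C(x)=\emptyset$. So Theorem \ref{thm:degree} gives a disk around $x$ that pulls back univalently to $z$ whenever it contains $f^n(z)$. As $x\in\omega(z)$, it follows that $z\in J_r(f)$.
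\end{proof}

\subsection*{Unbounded invariant sets}
The following result is a counterpart, for the whole Eremenko--Lyubich class, of Benini's theorem on exponential maps \cite[Theorem A]{benini}. We measure derivatives in the metric $|dz|/(1+|z|)$, and write
\[ \|Df^n(z)\|:=\frac{1+|z|}{1+|f^n(z)|}\,|(f^n)'(z)|. \]

\begin{thm}[Closed invariant sets]\label{thm:closed}
Let $f$ be entire, with $S(f)\cap\C$ bounded. Let $K\subset J(f)$ be closed in $\C$ and forward invariant. Suppose that $K$ contains no parabolic periodic point and no point of $S(f)\cup\Rec(f)$. Then $\|Df^n\|\to\infty$ uniformly on $K$.
\end{thm}
\begin{proof}
By \cite[Lemma 1]{eremenkolyubich}, $|zf'(z)/f(z)|\to\infty$ as $|f(z)|\to\infty$. So there is $R$ such that $\|Df(z)\|\geq2$ whenever $|f(z)|>R$. Put $K_R:=K\cap\overline{\D_R}$.

Every point of $K$ is admissible. If $\beta$ is less than the spherical distance between $K$ and the compact set $S(f)\cap\C$, then case (b) of Corollary \ref{cor:firstjump} cannot occur for backward orbits in $K$. So each point of $K_R$ is the center of a disk that pulls back univalently along all backward orbits in $K$ starting in it. We choose each such disk so small that it misses some periodic cycle. Then we cover $K_R$ by finitely many of the concentric disks of half the radius.

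The inverse branches on each of these disks omit a fixed finite point. By Koebe's theorem there is therefore $c>0$ such that $\|Df(z)\|\geq c$ whenever $z\in K$ and $f(z)\in K_R$. Furthermore, the numbers
\[ M_n:=\inf\{\|Df^n(z)\|:z\in K_R,\ f^n(z)\in K_R\}\in(0,\infty] \]
tend to infinity, by Lemma \ref{lem:shrink}.

Let $z\in K$. If none of $f(z),\dots,f^n(z)$ belongs to $K_R$, then $\|Df^n(z)\|\geq2^n$. Otherwise, let $a\leq b$ be the first and last of the times $1,\dots,n$ at which the orbit is in $K_R$. Then
\[ \|Df^n(z)\|\geq2^{a-1}\,c\,M_{b-a}\,2^{n-b}, \]
and the right-hand side tends to infinity with $n$, uniformly in $a$ and $b$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Since $f(K)\subset K\subset\C$, the set $K$ contains no pre-pole. So all of its points are admissible. Proposition \ref{prop:radial} gives $K\subset J_r(f)$, and $K$ is hyperbolic by (R1).
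\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We discard the countably many points whose orbit contains a critical point or a parabolic periodic point. Let $z$ be one of the remaining points of $J(f)$ with bounded orbit. Suppose, by way of contradiction, that $z\notin J_r(f)$ and $\omega(z)\not\subset\Rec(f)$.

The set $\omega(z)$ contains no pre-pole, and by Proposition \ref{prop:radial} it contains no admissible point. Hence $\omega(z)\setminus\Rec(f)$ consists of parabolic periodic points. This set is nonempty, countable and locally compact, so it contains a point $y$ that is isolated in $\omega(z)$.

Let $p$ be the period of $y$. Choose small disks $D\subset D'$ around $y$ with $f^p(D)\subset D'$ and $\overline{D'}\cap\omega(z)=\{y\}$. The orbit of $z$ visits $D$ infinitely often, but $\overline{D'}\setminus D$ only finitely often. So it converges to the cycle of $y$. By the Leau--Fatou flower theorem, an orbit in $J(f)$ can do this only by landing on the cycle, which we have excluded.

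The final statement follows from (R2), which shows that the points of $J_r(f)$ with bounded orbit form a set of zero area.
\end{proof}

\begin{remark}
Suppose that $\Rec(f)\cap J(f)=\emptyset$. Then the set of points of $J(f)$ with bounded orbit has zero area. It contains every hyperbolic set, and lies in $J_r(f)$ up to a countable set. By \cite{hypdim}, its Hausdorff dimension is therefore the hyperbolic dimension of $f$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:neutral}]
(a) As in the rational case, we use the ergodicity of harmonic measure. Let $\Gamma$ be the boundary, or boundary component, of a rotation domain of period $p$. Let $h$ be a conformal map onto this domain from $\D$, or from an annulus $\{t<|\zeta|<1\}$, such that
\[ f^p(h(\zeta))=h(\lambda\zeta) \]
and the unit circle corresponds to $\Gamma$. Here $\lambda$ has modulus one and is not a root of unity.

The radial limits $h^*$ exist almost everywhere on the unit circle, and take each value only on a null set \cite[Theorem 1.7]{pommerenke}. Their distribution has support $\Gamma$, as harmonic measure does. For a Herman ring, these facts follow by comparing $h$ with a Riemann map of the component of $\Ch\setminus\Gamma$ containing the ring. Indeed, the transition map extends to an analytic diffeomorphism of the circle, by reflection.

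Since the rotation is ergodic, we can choose $\zeta$ such that the points $y_k:=h^*(\lambda^k\zeta)$, for $k\in\Z$, have the following properties:
\begin{itemize}
\item they all exist and are finite;
\item none is a pre-pole or a parabolic periodic point;
\item $\{y_k:k\geq0\}$ is dense in $\Gamma$.
\end{itemize}
By continuity, $f^p(y_k)=y_{k+1}$. As the sets $\Lambda(s)$ are closed and forward invariant, it suffices to show that $y_0\in\Rec(f)$.

If not, then $y_0$ is admissible. Let $W_0$ be the disk given by Theorem \ref{thm:regular} for the backward orbit through the points $y_{-k}$. Choose $t_0<1$ such that $h(u\zeta)\in W_0$ for $t_0\leq u<1$. Then $W_{kp}$ contains the curve $\{h(u\lambda^{-k}\zeta):t_0\leq u<1\}$. So its spherical diameter is at least the distance between $\Gamma$ and the compact curve $h(\partial\D_{t_0})$. This contradicts $\diam^\# W_{kp}\to0$.

(b) Let $\nu$ be the measure, and let $g$ be the logarithm of the norm of the derivative of $f$ in the spherical metric. The hypothesis means that $g\in L^1(\nu)$ and $\int g\,d\nu\leq0$. Almost every orbit is dense in the support of $\nu$, so it suffices to show that $\nu(\Rec(f))>0$.

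Suppose not. Then almost every point is admissible. Also, the critical points have measure zero, since $g$ is integrable. In the natural extension of $\nu$, almost every backward orbit therefore starts at an admissible point and contains no critical point. By Theorem \ref{thm:regular}, some disk pulls back univalently along it, and Lemma \ref{lem:shrink} gives
\[ S_n:=g(z_1)+\dots+g(z_n)\to+\infty. \]
For a stationary sequence, $\liminf S_n/n>0$ almost everywhere on the set where $S_n\to+\infty$; this is a theorem of Kesten \cite{kesten}. The ergodic theorem now yields $\int g\,d\nu>0$, a contradiction.

(c) Apply (b) to the invariant measure on the cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
All singular values are isolated. By Lemma \ref{lem:rec}(b), we have $\Lambda(s)=\omega(s)$ for each recurrent singular value $s$, and $\Rec(f)$ is the union of these sets. So (a) is a special case of Theorem \ref{thm:hyperbolic}, and (b) of Corollary \ref{cor:neutral}.
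\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{benini} A.~M. Benini, \emph{Expansivity properties and rigidity for non-recurrent exponential maps}, Nonlinearity \textbf{28} (2015); arXiv:1210.1353.

\bibitem{beninifagella} A.~M. Benini and N.~Fagella, \emph{Singular values and non-repelling cycles for entire transcendental maps}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1712.00273.

\bibitem{bergweiler} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem{bergweilerlift} W.~Bergweiler, \emph{On the Julia set of analytic self-maps of the punctured plane}, Analysis \textbf{15} (1995), 251--256.

\bibitem{bergweilermorosawa} W.~Bergweiler and S.~Morosawa, \emph{Semihyperbolic entire functions}, Nonlinearity \textbf{15} (2002), 1673--1684.

\bibitem{dpu} K.~Drach, L.~Pardo-Sim\'on and B.~U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, arXiv:2609.30103.

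\bibitem{eremenkolyubich} A.~E. Eremenko and M.~Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem{gks} J.~Graczyk, J.~Kotus and G.~\'Swi\k{a}tek, \emph{Non-recurrent meromorphic functions}, Fund. Math. \textbf{182} (2004), 269--281.

\bibitem{kesten} H.~Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. \textbf{49} (1975), 205--211.

\bibitem{kisaka} M.~Kisaka, \emph{Semi-hyperbolicity of entire functions}, RIMS K\^oky\^uroku \textbf{1494} (2006).

\bibitem{kotusurbanski} J.~Kotus and M.~Urba\'nski, \emph{Geometry and ergodic theory of non-recurrent elliptic functions}, J. Anal. Math. \textbf{93} (2004), 35--102.

\bibitem{lyubichminsky} M.~Lyubich and Y.~Minsky, \emph{Laminations in holomorphic dynamics}, J. Differential Geom. \textbf{47} (1997), 17--94.

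\bibitem{mane} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem{okuyama} Y.~Okuyama, \emph{Linearization problem on structurally finite entire functions}, Kodai Math. J. \textbf{28} (2005); arXiv:math/0408222.

\bibitem{pommerenke} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{prw} N.~Prochorov, L.~Rempe and J.~Waterman, \emph{Absence of bounded-orbit wandering domains}, arXiv:2609.28279.

\bibitem{przytycki} F.~Przytycki, \emph{Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures}, Trans. Amer. Math. Soc. \textbf{350} (1998), 717--742.

\bibitem{hypdim} L.~Rempe, \emph{Hyperbolic dimension and radial Julia sets of transcendental functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1411--1420.

\bibitem{rvs} L.~Rempe and S.~van Strien, \emph{Absence of line fields and Ma\~n\'e's theorem for non-recurrent transcendental functions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 203--228; arXiv:0802.0666.

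\bibitem{shishikuratan} M.~Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, in: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274, 2000, 265--279.

\bibitem{urbanski} M.~Urba\'nski, \emph{Rational functions with no recurrent critical points}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 391--414.

\bibitem{ye} Z.~Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\bibitem{yoccoz} J.-C. Yoccoz, \emph{Il n'y a pas de contre-exemple de Denjoy analytique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 141--144.

\end{thebibliography}

\end{document}
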